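\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\WW}{\mathcal W}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Critical well-posedness for a system of periodic qDNLS]
{A short proof of critical well-posedness for a system of periodic quadratic derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

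\begin{document}

\begin{abstract}
Hirayama, Kinoshita, and Okamoto obtained local well-posedness at the scaling critical regularity for the Colin--Colin system on $\T^d$, $d\ge3$, under conditions on the coefficients of the Laplacian. We give a short proof of their theorem in all of its cases and with the same uniqueness class. The only dispersive input is the linear Strichartz estimate on cubes. No strip decomposition, orthogonality in the time frequency, or interpolation between atomic spaces is needed. The argument also fills a gap in the four dimensional resonant case.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
(i\partial_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
(i\partial_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\\
(i\partial_t+\gamma\Delta)w=\nabla(u\cdot\overline v),\\
(u,v,w)|_{t=0}=(u_0,v_0,w_0)\in\HH^s:=H^s(\T^d;\C^d)^3
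\end{cases}
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, with nonzero real coefficients $\alpha,\beta,\gamma$. The system comes from the work of Colin and Colin \cite{CC} on laser-plasma interaction. On $\R^d$ it has the symmetry $A(t,x)\mapsto\lambda A(\lambda^2t,\lambda x)$ for $A=(u,v,w)$, which singles out the exponent
\[
s_c=\frac d2-1 .
\]

We begin with related problems. The critical theory of nonlinear Schr\"odinger equations on tori started with Herr, Tataru, and Tzvetkov \cite{HTT}, whose function spaces we use. The scale invariant Strichartz estimates are due to Bourgain \cite{Bo}, Bourgain and Demeter \cite{BD}, and Killip and Vi\c san \cite{KV}. For cubic and quintic nonlinearities these linear estimates are enough; see \cite[Section 1]{HTT} and \cite{KV}. For a quadratic nonlinearity, a direct application leaves an $\ell^1$ sum over low frequencies where only an $\ell^2$ sum is controlled. Kwak and Kwon \cite{KK} overcame this for power nonlinearities by a refined bilinear estimate. Song, Xue, and Zhang \cite{SXZ} treated a quadratic system without derivatives on $\T^6$. There the sum converges because nonresonance gains a ratio of frequencies. In \eqref{sys}, that gain is used up by the derivative.

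We turn to \eqref{sys} itself. The results depend on
\[
\mu:=\beta\gamma-\alpha\beta-\alpha\gamma,\qquad
\kappa:=(\alpha-\beta)(\alpha-\gamma)(\beta+\gamma).
\]
Critical results were obtained by Hirayama on $\R^d$ \cite{Hi}, and on $\T^d$ in the preprint \cite{Hi2}. Hirayama, Kinoshita, and Okamoto \cite{HKO} studied both well-posedness and ill-posedness on $\T^d$. For $\beta+\gamma=0$, Kondo and Okamoto \cite{KO} recently found data that admit no solution. Our purpose is to give a simpler proof of the main theorem of \cite{HKO}, which is Theorem 1.1 there. The subcritical and ill-posedness results of \cite{HKO} are not considered.

\begin{thm}[Critical case]\label{main}
Let $\alpha,\beta,\gamma\in\R\setminus\{0\}$, and assume one of the following:
\begin{enumerate}
\item[(i)] $d\ge3$ and $\mu>0$;
\item[(ii)] $d\ge4$ and $\mu=0$;
\item[(iii)] $d\ge5$, $\mu<0$, and $\kappa\ne0$.
\end{enumerate}
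Then every point of $\HH^{s_c}$ has a neighborhood $\mathcal U$ and a time $T>0$ such that, for all data in $\mathcal U$, \eqref{sys} has a solution in
\[
X^{s_c}([0,T))\subset C([0,T);\HH^{s_c})
\]
{\rm(}see Definition~\ref{spaces}{\rm)}. The solution is unique in $X^{s_c}([0,T))$, and the flow map $\mathcal U\to X^{s_c}([0,T))$ is Lipschitz continuous. For small data one can take $T=1$.
\end{thm}

The proof in \cite{HKO} rests on the time local bilinear estimate
\begin{equation}\label{old}
\|P_{N_3}(P_{N_1}u_1\,P_{N_2}u_2)\|_{L^2}
\lesssim N_{\min}^{s_c}\Big(\frac{N_{\min}}{N_{\max}}+\frac1{N_{\min}}\Big)^{\delta}
\|u_1\|_{Y^0}\|u_2\|_{Y^0}.
\end{equation}
The case $\delta=0$ is easy, but $\delta>0$ is used there to sum over $N_{\min}$. To obtain it, one cuts the factors into thin strips, proves almost orthogonality in space-time frequency, applies Strichartz estimates on strips, and passes from $U^2$ to $V^2$ by logarithmic interpolation. We remove all of these steps by two observations on the high-low interaction, in which one of the three factors must have large modulation.

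First, suppose that this is a high frequency factor. Then we only need the bound $\|uv\|_{L^2}\lesssim\|u\|_{Y^0}\|v\|_{Y^{s_c}}$. Its square contains $v$ twice, so H\"older's inequality with unequal exponents proves it, in the manner of \cite{HTT,KV}.

Second, suppose that it is the low frequency factor. Then we use the equation. The same product estimates bound $(i\partial_t+\sigma\Delta)P_Nu$ in $L^2$, and with this information the sum over low frequencies is geometric. Auxiliary norms of this $X^{s-1,1}$ type are familiar from Molinet and Vento \cite{MV}.

We also replace modulation projections by one identity for time translates (Lemma~\ref{shift}), which makes weights in time unnecessary. It is a form of the usual representation of these projections as averages; compare \cite{HHK} and \cite[Section 3]{SXZ}.

Only the case $d=4$, $\mu=0$ needs more. In \cite{HKO} it is deduced from a variant of \eqref{old} which does not hold as stated (Remark~\ref{gap}). We use a Whitney decomposition, as in Tao, Vargas, and Vega \cite{TVV}, and sum the pieces by telescoping. A telescoping of powers of masses is also used for a critical Whitney sum in \cite[Section 2]{Rev}.

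Besides basic properties of $U^2$ and $V^2$, we quote only the linear estimates in Propositions~\ref{linear} and \ref{stri}. Both are also used in \cite{HKO}.

\medskip
\noindent{\bf Notation.}
From now on, $d\ge3$, $s:=s_c\ge\frac12$, and $I=[0,T)$ with $0<T\le1$. The torus carries the normalized measure, and $\|\cdot\|_p$ is the norm of $L^p(\R\times\T^d)$. The letters $H,K,L,N$ denote numbers in $\{1,2,4,\dots\}$. For $S\subset\R^d$, $P_S$ is the sharp projection to spatial frequencies in $S$. We write $P_{\le N}$ when $S=\{|\xi|\le N\}$, and set $P_{\le a}:=0$ for $a<1$, $P_N:=P_{\le N}-P_{\le N/2}$, and $P_{>N}:=1-P_{\le N}$. Constants do not depend on $T$.

Section~\ref{sec2} introduces the function spaces. Sections~\ref{sec3} and \ref{sec4} contain the bilinear and the trilinear estimates, and Theorem~\ref{main} is proved in Section~\ref{sec5}.

\section{Function spaces and their properties}\label{sec2}

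For $a:\R\to\C$, let $\|a\|_{V^2}^2$ be the supremum of $\sum_k|a(t_k)-a(t_{k-1})|^2$ over all $t_0<\dots<t_n\le\infty$, where $a(\infty):=0$. The space $V^2_{-,rc}$ consists of the right-continuous functions of finite norm which tend to $0$ at $-\infty$. The space $U^2$ is the atomic space with atoms $\sum_kc_k\one_{[t_{k-1},t_k)}$, $\sum_k|c_k|^2=1$. Both are Banach spaces, and $U^2\hookrightarrow V^2_{-,rc}$; see \cite[Section 2]{HHK}.

\begin{defn}\label{spaces}
Let $\sigma\ne0$ and $r\ge0$. The \emph{profile} of $u:\R\to H^r(\T^d)$ is $a(t,\xi):=e^{it\sigma|\xi|^2}\widehat u(t,\xi)$. The spaces $Z^r_\sigma$ and $Y^r_\sigma$ consist of those $u$ for which every $a(\cdot,\xi)$ belongs to $U^2$, respectively $V^2_{-,rc}$, and
\[
\|u\|_{Z^r_\sigma}^2:=\sum_{\xi\in\Z^d}\langle\xi\rangle^{2r}\|a(\cdot,\xi)\|_{U^2}^2,
\qquad
\|u\|_{Y^r_\sigma}^2:=\sum_{\xi\in\Z^d}\langle\xi\rangle^{2r}\|a(\cdot,\xi)\|_{V^2}^2,
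\]
respectively, is finite. The Banach space $Z^r_\sigma(I)$ consists of the $u\in C(I;H^r)$ which extend to elements of $Z^r_\sigma$, with the infimum norm. Finally,
\[
X^s(I):=Z^s_\alpha(I)^d\times Z^s_\beta(I)^d\times Z^s_\gamma(I)^d .
\]
\end{defn}

Products of spaces carry the $\ell^2$ norm, and we omit $\sigma$ when it is clear. The norms above are computed frequency by frequency. Hence their squares are additive over disjoint frequency sets, and a Fourier multiplier $m$ has norm at most $\sup|m|$. Complex conjugation changes $\sigma$ to $-\sigma$, and $\|u\|_{L^\infty H^r}\le\|u\|_{Y^r}$.

\emph{Functions on $I$ are always extended by zero.} Multiplication by $\one_I$ is bounded on $V^2_{-,rc}$, so $\|u\|_{Y^r}\lesssim\|u\|_{Z^r(I)}$. We put
\[
\II_\sigma F(t):=\int_0^te^{i(t-t')\sigma\Delta}F(t')\,dt'.
\]

\begin{prop}[{\cite[Propositions 2.10 and 2.11]{HTT}}]\label{linear}
We have $\|e^{it\sigma\Delta}\varphi\|_{Z^s_\sigma(I)}\le\|\varphi\|_{H^s}$. If $F\in L^1(I;L^2)$, then $\II_\sigma F\in Z^0_\sigma(I)$ and
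\begin{equation}\label{dual}
\|\II_\sigma F\|_{Z^0_\sigma(I)}\lesssim\sup_{\|v\|_{Y^0_\sigma}\le1}\Big|\int_I\int_{\T^d}F\,\overline v\,dx\,dt\Big|.
\end{equation}
\end{prop}

These are statements about profiles, so the choice $d=3$, $\sigma=1$ made in \cite{HTT} plays no role. The iteration will take place in the following subspace of $Z^s_\sigma(I)$.

\begin{defn}
Set $\|F\|_G:=\sup_NN^{s-1}\|P_NF\|_{L^2(I\times\T^d)}$. Let $E_\sigma$ be the Banach space of all $u\in Z^s_\sigma(I)$ with
\[
\|u\|_{E_\sigma}:=\|u\|_{Z^s_\sigma(I)}+\|(i\partial_t+\sigma\Delta)u\|_G<\infty,
\]
the derivatives being taken in distributions on $(0,T)\times\T^d$.
\end{defn}

Bounded Fourier multipliers act on $E_\sigma$ with the same bound as above. For $u\in Y^0_\sigma$ and $h\in\R$, let
\[
u^h(t):=e^{-ih\sigma\Delta}u(t+h).
\]
This function has the profile $a(t+h,\xi)$. It therefore has the same frequencies and the same $Y^r$ norms as $u$.

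\begin{lemm}
For $u\in Y^0_\sigma$ and $u\in E_\sigma$, respectively, we have
\begin{align}
\|u-u^h\|_2&\le|h|^{1/2}\|u\|_{Y^0},\label{half}\\
\|\one_{I\cap(I-h)}P_L(u-u^h)\|_2&\le|h|L^{1-s}\|u\|_E.\label{full}
\end{align}
\end{lemm}

\begin{proof}
Fix $\xi$ and write $a=a(\cdot,\xi)$. Then
\[
\int_\R|a(t+h)-a(t)|^2dt=\int_0^{|h|}\sum_{k\in\Z}|a(t+kh+h)-a(t+kh)|^2dt\le|h|\,\|a\|_{V^2}^2 .
\]
For $u\in E_\sigma$ we also have $\|a(\cdot+h)-a\|_{L^2(I\cap(I-h))}\le|h|\,\|a'\|_{L^2(I)}$, and $ia'$ is the profile of $(i\partial_t+\sigma\Delta)u$. Summing the squares over $\xi$ gives both claims.
\end{proof}

\section{Strichartz and bilinear estimates}\label{sec3}

Let $\YY_\sigma$ be the set of $u\in Y^0_\sigma$ which have finitely many spatial frequencies and vanish outside some time interval of length one. It is invariant under $u\mapsto u^h$. Put
\[
\theta(p):=\frac d2-\frac{d+2}p,\qquad\text{so that}\quad 2\theta(4)=s,\quad 3\theta(3)=s-1 .
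\]

\begin{prop}[{\cite{Bo,BD}, \cite[Theorem 1.1 and Section 1.1]{KV}}]\label{stri}
Let $p<\infty$ and $\theta(p)>0$. If the frequencies of $u\in\YY_\sigma$ lie in a cube of side $O(L)$ with arbitrary center, then
\begin{equation}\label{S}
\|u\|_p\lesssim L^{\theta(p)}\|u\|_{Y^0}.
\end{equation}
\end{prop}

This is stated in \cite{KV} for $\sigma=1$. The general case follows by rescaling time, subdividing the interval, and conjugating if $\sigma<0$.

\begin{prop}\label{bil}
For $u\in\YY_\sigma$ and $v\in\YY_{\sigma'}$, we have
\begin{align}
\|P_{\le L}(uv)\|_2&\lesssim L^s\|u\|_{Y^0}\|v\|_{Y^0},\label{b1}\\
\|uv\|_2&\lesssim\|u\|_{Y^0}\|v\|_{Y^s}.\label{b2}
\end{align}
If $uv$ vanishes outside a time interval of length $T$, a factor $KT^{1/2}$ can be inserted on the right of \eqref{b1} when $L\le K$, and on the right of \eqref{b2} when $v=P_{\le K}v$.
\end{prop}

\begin{proof}
Let $p<\infty$, $\theta(p)>0$, $\frac2p+\frac1r=1$, and $F=P_{\le2L}F$. Partition $\Z^d$ into cubes $C$ of side $L$. For each $C$, there are only $O(1)$ cubes $C'$ with $\iint P_Cu\,P_{C'}v\,F\ne0$. H\"older's inequality, \eqref{S}, and the Cauchy--Schwarz inequality in $C$ give
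\begin{equation}\label{cube}
\Big|\iint uvF\Big|\lesssim L^{2\theta(p)}\|u\|_{Y^0}\|v\|_{Y^0}\|F\|_r .
\end{equation}
The case $p=4$ gives \eqref{b1}.

For \eqref{b2}, take $q=d+3$ and $\frac3p+\frac1q=1$. Then $\theta(q)=s+\frac1q$ and $3\theta(p)=s-\frac1q>0$. We apply \eqref{cube} to $u$, $\overline u$, and $F=P_Lv\,\overline{P_Nv}$ with $N\le L$. Since $\|F\|_r\le\|P_Lv\|_p\|P_Nv\|_q$, we obtain from \eqref{S}
\begin{align*}
\|uv\|_2^2&\le2\sum_{N\le L}\Big|\iint u\overline u\,P_Lv\,\overline{P_Nv}\Big|\\
&\lesssim\|u\|_{Y^0}^2\sum_{N\le L}\Big(\frac NL\Big)^{1/q}\|P_Lv\|_{Y^s}\|P_Nv\|_{Y^s}
\lesssim\|u\|_{Y^0}^2\|v\|_{Y^s}^2 .
\end{align*}

The last assertion follows by integrating in time the Bernstein inequalities $\|P_{\le L}f\|_{L^2}\lesssim L^{s+1}\|f\|_{L^1}$ and $\|P_{\le K}f\|_{L^\infty}\lesssim K\|f\|_{H^s}$.
\end{proof}

\section{Trilinear estimates}\label{sec4}

We now assume one of (i)--(iii), and let $(\sigma_1,\sigma_2,\sigma_3)$ be any permutation of $(\alpha,-\beta,-\gamma)$. Then
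\begin{equation}\label{det}
\mu=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1=(\sigma_1+\sigma_3)(\sigma_2+\sigma_3)-\sigma_3^2 .
\end{equation}
In every case $\sigma_j+\sigma_k\ne0$ for $j\ne k$. This follows from \eqref{det} if $\mu\ge0$, and from $\kappa\ne0$ otherwise.

Throughout this section, $u_j\in\YY_{\sigma_j}$ has the profile $a_j$. We estimate
\begin{equation}\label{Lam}
\Lambda(u_1,u_2,u_3):=\iint_{\R\times\T^d}u_1u_2u_3
=\sum_{\xi_1+\xi_2+\xi_3=0}\int_\R e^{-it\Omega}\prod_{j=1}^3a_j(t,\xi_j)\,dt,
\end{equation}
where
\begin{equation}\label{Om}
\Omega:=\sum_{j=1}^3\sigma_j|\xi_j|^2=(\sigma_1+\sigma_3)|\xi_1|^2+2\sigma_3\,\xi_1\cdot\xi_2+(\sigma_2+\sigma_3)|\xi_2|^2 .
\end{equation}
A hypothesis on $\Omega$ refers to the triples in \eqref{Lam} for which each $\xi_j$ is a frequency of $u_j$. Fix a Schwartz function $\phi$ on $\R$ with $\int\phi=1$ and $\operatorname{supp}\widehat\phi\subset(-1,1)$.

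\begin{lemm}\label{shift}
If $|\Omega|\ge M>0$, then
\[
\Lambda(u_1,u_2,u_3)=\int_\R M\phi(Mh)\,(\Lambda_1^h+\Lambda_2^h+\Lambda_3^h)\,dh,
\]
where
\begin{gather*}
\Lambda_1^h:=\Lambda(u_1-u_1^h,u_2,u_3),\qquad
\Lambda_2^h:=\Lambda(u_1^h,u_2-u_2^h,u_3),\\
\Lambda_3^h:=\Lambda(u_1^h,u_2^h,u_3-u_3^h).
\end{gather*}
\end{lemm}

\begin{proof}
The three terms add up to $\Lambda(u_1,u_2,u_3)-\Lambda(u_1^h,u_2^h,u_3^h)$. Translating all profiles by $h$ multiplies each summand of \eqref{Lam} by $e^{ih\Omega}$, and $\int M\phi(Mh)e^{ih\Omega}\,dh=0$.
\end{proof}

\subsection{Nonresonance case}

\begin{lemm}\label{block}
Suppose that the frequencies of each $u_j$ lie in a cube of side $O(L)$, and that $1+|\Omega|\gtrsim L^2$. Then
\[
|\Lambda(u_1,u_2,u_3)|\lesssim L^{s-1}\prod_{j=1}^3\|u_j\|_{Y^0}.
\]
\end{lemm}

\begin{proof}
If $L\lesssim1$, use H\"older's inequality with exponents $2,4,4$ and \eqref{S}. Otherwise Lemma~\ref{shift} applies with $M\sim L^2$. Placing the difference in $L^2$ and the other two factors in $L^4$, we get $|\Lambda_k^h|\lesssim|h|^{1/2}L^s\prod_j\|u_j\|_{Y^0}$ from \eqref{half} and \eqref{S}. It remains to integrate in $h$.
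\end{proof}

Since $\sigma_1+\sigma_3\ne0$, \eqref{Om} allows us to fix a power of two $\eps\le\frac14$ such that, for every permutation,
\begin{equation}\label{eps}
|\Omega|\gtrsim H^2\qquad\text{if}\quad|\xi_1|>H/2,\quad|\xi_2|\le\eps H .
\end{equation}
The next estimate handles all low frequencies at once.

\begin{prop}\label{HL}
Let $u_1=P_Hu_1$, $u_2=P_{\le\eps H}u_2$, and $u_3$ vanish outside $I$, and let $u_2\in E_{\sigma_2}$. Then
\[
|\Lambda(u_1,u_2,u_3)|\lesssim H^{-1}\|u_1\|_{Y^0}\|u_2\|_E\|u_3\|_{Y^0}.
\]
If also $u_2=P_{\le K}u_2$, a factor $KT^{1/2}$ can be inserted on the right.
\end{prop}

\begin{proof}
We may assume that the three norms equal one; in particular $\eps H\ge1$. By \eqref{half} and \eqref{b2},
\[
|\Lambda_1^h|+|\Lambda_3^h|\le\|u_1-u_1^h\|_2\|u_3u_2\|_2+\|u_3-u_3^h\|_2\|u_1^hu_2^h\|_2\lesssim|h|^{1/2}.
\]
The product $u_1^hu_3$ vanishes outside $I\cap(I-h)$. Hence \eqref{b1} and \eqref{full} give
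\begin{align*}
|\Lambda_2^h|&\le\sum_{L\le H}\|P_L(u_1^hu_3)\|_2\,\|\one_{I\cap(I-h)}P_L(u_2-u_2^h)\|_2\\
&\lesssim\sum_{L\le H}L^s\,|h|L^{1-s}\lesssim|h|H .
\end{align*}
By \eqref{eps}, Lemma~\ref{shift} applies with $M\sim H^2$, and yields $|\Lambda|\lesssim M^{-1/2}+HM^{-1}\sim H^{-1}$. If $u_2=P_{\le K}u_2$, each use of Proposition~\ref{bil} gains $KT^{1/2}$.
\end{proof}

\subsection{Resonance case in dimension four}

This subsection is needed only for $d=4$ and $\mu=0$. We start with the summation lemma.

\begin{lemm}\label{tele}
Let $\nu$ be a finite Borel measure on $\R^d$, and let $D\ge2$ be a power of two. For each $L$, let $\WW_L$ be a countable family of triples $(Q_1,Q_2,Q_3)$ of cubes whose mutual distances exceed $2L$ and whose union has diameter at most $(D-1)L$. Suppose that, for each $L$, no point lies in more than $D$ of these unions. Then
\[
\sum_L\sum_{\WW_L}\prod_{j=1}^3\nu(Q_j)^{1/2}\lesssim_D\nu(\R^d)^{3/2}.
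\]
\end{lemm}

\begin{proof}
Put $g_L(y):=\nu(B(y,L))^{1/2}$, where $B(y,L)$ is the open ball. This is nondecreasing in $L$. Given a triple in $\WW_L$, the $L$-neighborhoods $Q_j^*$ of its cubes are disjoint. Relabel them so that $Q_1^*$ has the largest measure, say $m^2$.

For $y\in Q_2\cup Q_3$, the ball $B(y,L)$ has measure at most $m^2$ and is disjoint from $Q_1^*$. Both sets lie in $B(y,DL)$. Thus
\[
g_{DL}(y)-g_L(y)\ge\sqrt{g_L(y)^2+m^2}-g_L(y)\ge(\sqrt2-1)m,
\]
and consequently
\[
\prod_{j=1}^3\nu(Q_j)^{1/2}\le m\,\nu(Q_2\cup Q_3)\le3\int_{Q_1\cup Q_2\cup Q_3}(g_{DL}-g_L)\,d\nu .
\]
The sum over $\WW_L$ is at most $3D\int(g_{DL}-g_L)\,d\nu$. The sum over $L$ telescopes, and $\sum_L(g_{DL}-g_L)\le\nu(\R^d)^{1/2}\log_2D$.
\end{proof}

\begin{prop}\label{four}
If $d=4$ and $\mu=0$, then $|\Lambda(u_1,u_2,u_3)|\lesssim\prod_{j=1}^3\|u_j\|_{Y^0}$.
\end{prop}

\begin{proof}
Normalize $\|u_j\|_{Y^0}=1$. We use the variables $y_j:=\sigma_j\xi_j$, and put $\lambda:=-\sigma_3/\sigma_1$. Since $\mu=0$, we have $1-\lambda=-\sigma_3/\sigma_2$, so $\lambda\ne0,1$. For $\xi_1+\xi_2+\xi_3=0$ we find
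\begin{equation}\label{vel}
y_3=\lambda y_1+(1-\lambda)y_2,\qquad
\Omega=-\frac{\lambda(1-\lambda)}{\sigma_3}\,|y_1-y_2|^2 .
\end{equation}
Let $u_{j,Q}$ be the part of $u_j$ with $y_j\in Q$. The measure
\[
\nu:=\sum_{j=1}^3\sum_{\xi\in\Z^4}\|a_j(\cdot,\xi)\|_{V^2}^2\,\delta_{\sigma_j\xi}
\]
has total mass $3$, and $\|u_{j,Q}\|_{Y^0}^2\le\nu(Q)$.

Let $A\ge3$. Call two half-open dyadic cubes of side $L$ \emph{close} if their centers are at distance at most $AL$. Parents of close cubes are close, and any two points lie in close cubes when $L$ is large. Hence $\R^4\times\R^4$ is the disjoint union of the products $Q_1\times Q_2$ of two kinds:
\begin{enumerate}
\item[(a)] $Q_1,Q_2$ are close and have side $L=1$;
\item[(b)] $Q_1,Q_2$ have side $L\ge1$ and are not close, but their parents are.
\end{enumerate}
For each such pair put $Q_3:=\lambda Q_1+(1-\lambda)Q_2$, a cube of side $(|\lambda|+|1-\lambda|)L$. By \eqref{vel}, $(y_1,y_2)\in Q_1\times Q_2$ implies $y_3\in Q_3$ and $1+|\Omega|\gtrsim L^2$. As $s=1$, Lemma~\ref{block} gives
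\[
|\Lambda(u_1,u_2,u_3)|\le\sum_{Q_1\times Q_2}|\Lambda(u_{1,Q_1},u_{2,Q_2},u_{3,Q_3})|
\lesssim\sum_{Q_1\times Q_2}\prod_{j=1}^3\nu(Q_j)^{1/2}.
\]

The pairs (a) contribute $O(1)$ by the Cauchy--Schwarz inequality, because each unit cube is close to $O(1)$ others. For a pair (b), the distance $\rho$ between the centers satisfies $AL<\rho\le3AL$. The centers of $Q_1,Q_2,Q_3$ are then at mutual distances $\rho$, $|\lambda|\rho$, and $|1-\lambda|\rho$. Fix $A$ so large that the three cubes are more than $2L$ apart. Their union has diameter $O(L)$, so for fixed $L$ a point lies in $O(1)$ such unions. Lemma~\ref{tele} completes the proof.
\end{proof}

\begin{rem}\label{gap}
In the arXiv version of \cite{HKO}, this case (Proposition 4.9) relies on Remark 3.12. That remark claims the constant $L^s(L/H+1/L)^\delta$ in the $L^2$ bound for the part with $|\sigma_1\xi_1-\sigma_2\xi_2|\sim L$ of a product of two free waves of frequency $H$. Galilean invariance excludes such a gain.

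Indeed, let $d=4$, $\sigma_1=\sigma_2=1$, and $H=L^2$. Let $\widehat\varphi_1$ and $\widehat\varphi_2$ be the indicators of the balls of radius $cL$ about $He_1$ and $He_1+Le_2$, with $c>0$ small. The product has modulus $\gtrsim L^8$ for $|t|\le cL^{-2}$ and $|x-2tHe_1|\le cL^{-1}$. Its $L^2$ norm there is $\gtrsim L^5\sim L\|\varphi_1\|_{L^2}\|\varphi_2\|_{L^2}$. With $\delta=0$, the sum over modulations in \cite{HKO} is still acceptable for $d\ge5$, but it loses a logarithm for $d=4$. Proposition~\ref{four} removes this loss.
\end{rem}

\subsection{Comparable frequencies}

\begin{prop}\label{HH}
If $u_1=P_Hu_1$ and the frequencies of $u_2$ are $O(H)$, then
\[
|\Lambda(u_1,u_2,u_3)|\lesssim H^{s-1}\prod_{j=1}^3\|u_j\|_{Y^0}.
\]
\end{prop}

\begin{proof}
Only frequencies of $u_3$ of size $O(H)$ contribute. If $\mu>0$, the quadratic form \eqref{Om} is definite by \eqref{det}, so Lemma~\ref{block} applies with $L=H$. If $d\ge5$, then $3\theta(3)=s-1>0$, and we use \eqref{S} with $p=3$ for each factor. The only other case is Proposition~\ref{four}.
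\end{proof}

\section{Proof of the well-posedness}\label{sec5}

In the unknown $\bu=(u_1,u_2,u_3):=(u,\overline v,\overline w)$, the system reads
\begin{equation}\label{sys2}
\begin{aligned}
(i\partial_t+\alpha\Delta)u_1&=-\overline{(\nabla\cdot u_3)u_2},\\
(i\partial_t-\beta\Delta)u_2&=\overline{(\nabla\cdot u_3)u_1},\\
(i\partial_t-\gamma\Delta)u_3&=-\overline{\nabla(u_1\cdot u_2)}.
\end{aligned}
\end{equation}
Every component on the right is a sum of terms $\pm B(f,g)$, where $f,g$ are components of the two other unknowns and
\[
B(f,g)=\overline{(\partial_kf)\,g}\qquad\text{or}\qquad B(f,g)=\overline{f\,\partial_kg}.
\]
Since $s\ge\frac12$, each Fourier coefficient of $B(f,g)$ is an absolutely convergent sum and a bounded form on $H^s\times H^s$. Thus the equations, their Duhamel form, and the decomposition below make sense coefficient by coefficient for functions in $C(I;H^s)$.

\begin{prop}\label{duh}
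Let $(\sigma_1,\sigma_2,\sigma_3)$ be a permutation of $(\alpha,-\beta,-\gamma)$. Then
\begin{align}
\|B(f,g)\|_G&\lesssim\|f\|_{Z^s_{\sigma_1}(I)}\|g\|_{Z^s_{\sigma_2}(I)},\label{n1}\\
\|\II_{\sigma_3}B(f,g)\|_{E_{\sigma_3}}&\lesssim\|f\|_{E_{\sigma_1}}\|g\|_{E_{\sigma_2}}.\label{n2}
\end{align}
If $f=P_{\le K}f$ or $g=P_{\le K}g$, both hold with a constant $C_KT^{1/2}$.
\end{prop}

\begin{proof}
We split $B(f,g)$ into
\[
\sum_HB(P_Hf,P_{\le\eps H}g)+\sum_HB(P_{\le\eps H}f,P_Hg)+\sum_{\eps<H'/H<1/\eps}B(P_Hf,P_{H'}g).
\]
In each term the derivative costs $O(H)$, whichever factor it falls on.

A term $F_H$ of the first sum has frequencies in $H/4<|\xi|\le2H$. By \eqref{b2}, and by \eqref{dual} with Proposition~\ref{HL},
\[
H^{s-1}\|F_H\|_2\lesssim\|P_Hf\|_{Y^s}\|g\|_{Y^s},\qquad
\|\II_{\sigma_3}F_H\|_{Z^s(I)}\lesssim\|P_Hf\|_{Y^s}\|g\|_E .
\]
These annuli have bounded overlap, so we may take the supremum over $H$ in the first bound and sum the squares in the second. The second sum is symmetric to the first.

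For a term $F$ of the third sum, $P_NF=0$ unless $N\lesssim H$. By \eqref{b1} and $2s\ge1$,
\[
N^{s-1}\|P_NF\|_2\lesssim N^{2s-1}H\|P_Hf\|_{Y^0}\|P_{H'}g\|_{Y^0}\lesssim\|P_Hf\|_{Y^s}\|P_{H'}g\|_{Y^s}.
\]
By \eqref{dual} and Proposition~\ref{HH},
\[
\|\II_{\sigma_3}F\|_{Z^s(I)}\lesssim H^s\cdot H\cdot H^{s-1}\|P_Hf\|_{Y^0}\|P_{H'}g\|_{Y^0}\lesssim\|P_Hf\|_{Y^s}\|P_{H'}g\|_{Y^s}.
\]
Both bounds are summable by the Cauchy--Schwarz inequality. This proves \eqref{n1} and the $Z^s(I)$ part of \eqref{n2}. The other part of \eqref{n2} is \eqref{n1}, because $(i\partial_t+\sigma\Delta)\II_\sigma F=iF$.

Now let $g=P_{\le K}g$; the other case is symmetric. The first sum gains $KT^{1/2}$ by Propositions~\ref{bil} and \ref{HL}. The other two sums involve only frequencies $O(K)$. By Bernstein's inequality, their $L^2(I\times\T^d)$ norms are at most $C_KT^{1/2}\|f\|_{Y^0}\|g\|_{Y^0}$. This suffices, by \eqref{dual} and the definition of $G$.
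\end{proof}

It remains to run the standard contraction argument for large data, as in \cite{HTT,HKO}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E:=E_\alpha^d\times E_{-\beta}^d\times E_{-\gamma}^d$. After conjugating $v$ and $w$, it embeds in $X^s(I)$. The system \eqref{sys2} is equivalent to
\[
\bu=\Phi(\bu):=S\bu_0+\BB(\bu,\bu),
\]
where $S\bu_0$ is the free solution and $\BB$ is the symmetrized Duhamel term, which is bilinear over $\R$. Propositions~\ref{linear} and \ref{duh} give $\|S\bu_0\|_E\le\|\bu_0\|_{\HH^s}$ and
\begin{equation}\label{key}
\|\BB(\bu,\bv)\|_E\le\big(C\|P_{>K}\bu\|_E+C_KT^{1/2}\|P_{\le K}\bu\|_E\big)\|\bv\|_E .
\end{equation}

\noindent\underline{Existence and Lipschitz continuity.}
Put $r:=1/(16C)$. Every point of $\HH^s$ lies in an open set
\[
\mathcal U:=\{\bu_0:\ \|\bu_0\|_{\HH^s}<R,\ \|P_{>K}\bu_0\|_{\HH^s}<r\}
\]
for some $R\ge r$ and $K$. Choose $T$ with $C_KT^{1/2}R^2\le r/16$, and let
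\[
\mathcal D:=\{\bu\in E:\ \|\bu\|_E\le2R,\ \|P_{>K}\bu\|_E\le2r\}.
\]
We have the identities
\begin{gather*}
\BB(\bu,\bu)=\BB(P_{>K}\bu,P_{>K}\bu)+\BB(P_{\le K}\bu,\bu+P_{>K}\bu),\\
\BB(\bu,\bu)-\BB(\bv,\bv)=\BB(\bu+\bv,\bu-\bv).
\end{gather*}
For $\bu,\bv\in\mathcal D$, they and \eqref{key} yield
\begin{gather*}
\|\BB(\bu,\bu)\|_E\le4Cr^2+8C_KT^{1/2}R^2\le r,\\
\|\BB(\bu,\bu)-\BB(\bv,\bv)\|_E\le(4Cr+4C_KT^{1/2}R)\|\bu-\bv\|_E\le\tfrac12\|\bu-\bv\|_E .
\end{gather*}
So $\Phi$ is a contraction of $\mathcal D$ for every $\bu_0\in\mathcal U$, and the fixed points satisfy $\|\bu-\bv\|_E\le2\|\bu_0-\bv_0\|_{\HH^s}$. For small data and $T=1$, \eqref{n2} alone makes $\Phi$ a contraction of a small ball in $E$.

\smallskip
\noindent\underline{Uniqueness in $X^s(I)$.}
Let $\bu\in X^s(I)$ be any solution. By the equation and \eqref{n1}, it belongs to $E$. Two factors with frequencies at most $K$ produce no frequency above $2K$. Hence \eqref{n1} also gives
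\[
\|P_{>2K}\bu\|_E\lesssim\big(1+\|\bu\|_{X^s(I)}\big)\|P_{>K}\bu\|_{X^s(I)}\longrightarrow0\qquad(K\to\infty).
\]
Given two solutions $\bu,\bv\in X^s(I)$ with the same data, we can therefore choose first $K$ and then $\tau>0$ such that
\[
C\|P_{>K}(\bu+\bv)\|_E+C_K\tau^{1/2}\|\bu+\bv\|_E\le\tfrac12 .
\]
The norms do not increase under restriction and are invariant under time translation. If $\bu(t_0)=\bv(t_0)$, we apply \eqref{key} on $I\cap[t_0,t_0+\tau)$ to $\bu-\bv=\BB(\bu+\bv,\bu-\bv)$, and find that $\bu=\bv$ there. By continuity, finitely many such steps cover $I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

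\bibitem{CC} M. Colin and T. Colin, \emph{On a quasilinear Zakharov system describing laser-plasma interactions}, Differential Integral Equations \textbf{17} (2004), 297--330.

\bibitem{HHK} M. Hadac, S. Herr, and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{26} (2009), 917--941; erratum, \textbf{27} (2010), 971--972.

\bibitem{HTT} S. Herr, D. Tataru, and N. Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\T^3)$}, Duke Math. J. \textbf{159} (2011), 329--349.

\bibitem{Hi} H. Hirayama, \emph{Well-posedness and scattering for a system of quadratic derivative nonlinear Schr\"odinger equations with low regularity initial data}, Commun. Pure Appl. Anal. \textbf{13} (2014), 1563--1591.

\bibitem{Hi2} H. Hirayama, \emph{Well-posedness for a system of quadratic derivative nonlinear Schr\"odinger equations with low regularity periodic initial data}, arXiv:1311.6102.

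\bibitem{HKO} H. Hirayama, S. Kinoshita, and M. Okamoto, \emph{Well-posedness and ill-posedness for a system of periodic quadratic derivative nonlinear Schr\"odinger equations}, Pure Appl. Anal. \textbf{7} (2025), 359--412; arXiv:2407.03565.

\bibitem{KV} R. Killip and M. Vi\c san, \emph{Scale invariant Strichartz estimates on tori and applications}, Math. Res. Lett. \textbf{23} (2016), 445--472; arXiv:1409.3603.

\bibitem{KO} T. Kondo and M. Okamoto, \emph{Non-existence of solutions to a system of quadratic derivative nonlinear Schr\"odinger equations}, arXiv:2611.13738.

\bibitem{KK} B. Kwak and S. Kwon, \emph{Critical local well-posedness of the nonlinear Schr\"odinger equation on the torus}, arXiv:2411.17147.

\bibitem{MV} L. Molinet and S. Vento, \emph{Improvement of the energy method for strongly nonresonant dispersive equations and applications}, Anal. PDE \textbf{8} (2015), 1455--1495.

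\bibitem{SXZ} Y. Song, Y. Xue, and R. Zhang, \emph{The quadratic Schr\"odinger system on $\T^6$}, arXiv:2610.07821.

\bibitem{TVV} T. Tao, A. Vargas, and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\bibitem{Rev} \emph{Sharp reversed space-time estimates for the three-dimensional Schr\"odinger equation}, preprint, arXiv:2612.33207.

\end{thebibliography}
\end{document}
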